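\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Stochastic completeness and smooth perturbations]{Stochastic completeness and smooth perturbations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By an example of Lyons from 1991, stochastic completeness can be lost when a complete Riemannian metric is replaced by a uniformly equivalent one.
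We show that this can happen even if the two metrics are uniformly close together with any prescribed number of covariant derivatives.
In dimension $n\geq3$ we control $n-2$ derivatives, and along a line segment of such metrics the stochastically complete ones can form an arbitrary $G_\delta$-set.
On surfaces, in contrast, a bound on the first derivative suffices to preserve stochastic completeness.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are connected and all metrics are smooth.
By \emph{Brownian motion} on a geodesically complete manifold $(M,g)$ we mean the diffusion generated by the Laplace-Beltrami operator $\Delta=\Delta_g$.
Its paths are defined up to a random time $\zeta\in(0,\infty]$, the \emph{lifetime}.
A path with finite lifetime leaves every compact set as time approaches $\zeta$.

\begin{dfn}
The metric $g$ is \emph{stochastically complete} if $\zeta=\infty$ almost surely for one, and hence for every, starting point.
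\end{dfn}

In analytic terms, this means that the equation $\Delta w=w$ has no bounded positive solution \cite[Thm.~6.2]{G}.

The classical sufficient conditions involve either curvature or volume.
A constant lower bound on the Ricci curvature is enough by a theorem of Yau \cite{Y}.
Varopoulos \cite{V} and Hsu \cite{H} allow a lower bound $-\kappa(r)^2$, where $r$ is the distance from a point and $\kappa>0$ is increasing with $\int^\infty dr/\kappa(r)=\infty$.
Grigor'yan \cite[Thm.~9.1]{G} only requires that the volume $V(r)$ of the ball of radius $r$ satisfies $\int^\infty r\,dr/\log V(r)=\infty$.
These conditions are robust.
The last one survives if $g$ is replaced by a uniformly equivalent metric.
The first two survive if, in addition, the Ricci tensor changes by a bounded amount.

One would like to know whether stochastic completeness itself is robust in such a sense.
Recurrence of Brownian motion is known to be the same for uniformly equivalent metrics, see \cite{G}.
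Lyons \cite{L2} showed that this is false for stochastic completeness.
But uniform equivalence gives no control over the connection or the curvature.
So we turn to the finer relations that are customary on open manifolds, cf.\ \cite{Ei}.

\begin{dfn}
A metric $g'$ is \emph{$C^k$-equivalent} to $g$ if there is a constant $C$ with
$$
C^{-1}g \leq g' \leq Cg
\qquad\mbox{and}\qquad
|\nabla^j(g'-g)| \leq C \quad\mbox{for } 1\leq j\leq k .
$$
Here the norm and the connection are those of $g$.
\end{dfn}

\begin{example}
Let $g'=e^{2f}g$ on an $n$-manifold, with $f$ and $df$ bounded.
Then $\Delta_{g'}=e^{-2f}(\Delta_g+(n-2)\nabla f)$.
By Girsanov's theorem the bounded drift does not affect stochastic completeness, and neither does the time change by $e^{-2f}$.
Hence, within a conformal class, $C^1$-equivalence preserves stochastic completeness.
\end{example}

Is there a $k$ such that $C^k$-equivalence always preserves stochastic completeness?
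Lyons' example rules out $k=0$.
To our knowledge the question has not been decided for any $k\geq1$.
Our main result shows that no such $k$ exists.

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $E\subset[0,1]$ be a $G_\delta$-set.
Then $\R^n$ carries a geodesically complete metric $g$ and a symmetric $2$-tensor $h\geq0$ such that $\nabla^jh$ is bounded for $0\leq j\leq n-2$ and, for $t\in[0,1]$,
$$
g+th \mbox{ is stochastically complete} \quad\Longleftrightarrow\quad t\in E .
$$
For $t\notin E$ the lifetime is almost surely finite.
\end{thm}

The choices $E=\{0\}$ and $E=(0,1]$ show that stochastic completeness is neither an open nor a closed condition in the uniform $C^{n-2}$-topology.
For $n\geq4$ the Levi-Civita connections, the $(1,3)$-curvature tensors and the Ricci tensors of $g$ and $g+th$ differ by $O(t)$, uniformly on $\R^n$.
Thus no criterion that tolerates such errors in the metric, the connection and the curvature can be both necessary and sufficient.

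For $k=1$ the restriction on the dimension is optimal.

\begin{thm}\label{thm:surface}
Let $g$ and $g'$ be $C^1$-equivalent geodesically complete metrics on a surface.
Then $g$ is stochastically complete if and only if $g'$ is.
\end{thm}

No assumption on curvature or topology is made here.
So, in dimensions $n\geq2$, stochastic completeness is an invariant of $C^1$-equivalence exactly when $n=2$.

The examples are universal coverings of the product of a torus and a surface.
The parameter $t$ only changes the length of one circle in the torus.
It can be recovered from a different coordinate of the Brownian path by taking quadratic variations repeatedly, and each repetition gains one derivative of $h$.
The position of the path on the surface keeps a record of that coordinate.
Further out, the metric slows the path down by an amount depending on the record.
Letting the geometry react to the typical behavior of the paths is an idea of Lyons \cite{L1,L2}.
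Our way of keeping the record is related to the constructions of singular harmonic measures in \cite{BA,CFK,MM}.

\section{Brownian motion on a torus}

Put $m:=n-2$.
On $\T=(\R/2\pi\Z)^m$ we consider the metrics
$$
\gamma_t := \sum_{j=1}^{m-1}\frac{dy_j^2}{2+\sin y_{j+1}} + (1+t)\,dy_m^2 ,
\qquad t\in[0,1].
$$
Let $B_r=(B^1_r,\ldots,B^m_r)$, $r\geq0$, be Brownian motion for $\gamma_t$ starting at $y$, and let $\PP_{t,y}$ be its law.
Observing $\sin B^1$ for an arbitrarily short time determines $t$.
We need the following uniform version of this fact.

\begin{lemma}\label{lem:estimate}
Let $\phi:[0,1]\to[0,1]$ be continuous and let $0<\eps<1$.
There are times $0<r_1<\cdots<r_K<\eps$ and a smooth compactly supported function $\Theta:\R^K\to[0,1]$ such that, for all $t$ and $y$,
$$
\PP_{t,y}\left(\left|\Theta(\sin B^1_{r_1},\ldots,\sin B^1_{r_K})-\phi(t)\right|>\eps\right) \leq \eps .
$$
\end{lemma}

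\begin{proof}
For a bounded measurable function $\xi$ of $t$ and of the path put $\|\xi\|:=\sup_{t,y}\EE_{t,y}|\xi|$.
We call $\xi$ \emph{observable} if it is a limit, in this seminorm, of continuous functions of finitely many $\sin B^1_r$ with $0<r<\eps$.
A bounded function which is a limit of observable ones is observable.
So is a continuous function of finitely many observable ones, as one sees by truncating the approximations and using uniform continuity.

Assume that $X_r:=\sin B^j_r$ is observable for every $r\in(0,\eps)$, as is the case for $j=1$.
The semimartingale $X$ has uniformly bounded drift, and
$$
d\langle X\rangle_r = Q_r\,dr
\qquad\mbox{with}\qquad
Q_r = 2\,(1-X_r^2)\,\gamma_t^{jj}(B_r).
$$
Let $0<r<r+\delta<\eps$.
The sums of the squared increments of $X$ over equidistant partitions of $[r,r+\delta]$ converge to $\int_r^{r+\delta}Q_v\,dv$ in our seminorm, because the drift and $Q$ are bounded independently of $t$ and $y$.
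Hence this integral is observable.
Dividing by $\delta$ and using $\|Q_v-Q_r\|=O(\sqrt{v-r})$ we find that $Q_r$ is observable.

For fixed $r>0$ the heat kernels of the metrics $\gamma_t$ have a common bound.
So the probability that $1-X_r^2\leq\sqrt\delta$ tends to $0$ with $\delta$, uniformly in $t$ and $y$.
Therefore
$$
\left\|\frac{Q_r}{2(1-X_r^2)+\delta}-\gamma_t^{jj}(B_r)\right\| \longrightarrow 0
\qquad\mbox{as }\delta\to0,
$$
and $\gamma_t^{jj}(B_r)$ is observable.
For $j<m$ this function is $2+\sin B^{j+1}_r$, so we can repeat the argument with $j+1$.
For $j=m$ it is $1/(1+t)$.

It follows that $\phi(t)$ is observable.
The approximating functions only matter on a cube $[-1,1]^K$, so they can be taken smooth, compactly supported and with values in $[0,1]$.
An approximation within $\eps^2$ and Markov's inequality give the assertion.
\end{proof}

\section{Recording a path on the punctured disk}\label{sec:disk}

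On $D=\{z\in\C \mid 0<|z|<1\}$ we use the coordinates $z=\exp(-e^{-s}+i\theta)$, $s\in\R$.
The hyperbolic metric of $D$ is $\ghyp=ds^2+e^{2s}d\theta^2$ and satisfies $\Delta s=1$.
The map $z\mapsto z^N$ is given by $(s,\theta)\mapsto(s-\log N,N\theta)$ and is a local isometry.

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.
For small real $\sigma$ the map
$$
\Phi_\sigma:D\to\C, \qquad \Phi_\sigma(z) := z+\sigma\chi(s),
$$
is a local diffeomorphism.
Let $q_\sigma$ be the metric which is conformal to $\Phi_\sigma^*|dz|^2$ and has the same area form as $\ghyp$.
Then $\Re\Phi_\sigma$ is harmonic for $q_\sigma$.
Moreover, $q_0=\ghyp$, and $q_\sigma=\ghyp$ outside the compact annulus $\{0\leq s\leq1\}$.
Hence we can fix $c>0$ such that for $|\sigma|\leq c$ we have $\frac12\ghyp\leq q_\sigma\leq2\ghyp$ and $|\Delta_{q_\sigma}s-1|\leq\frac12$.

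Now let $\NN$ be any set of powers of $8$.
The annuli
$$
A_N := \{\log N\leq s\leq\log N+1\}, \qquad N\in\NN,
$$
are pairwise disjoint.
We define $\widehat g_\sigma$ to be the pull-back of $q_\sigma$ under $z\mapsto z^N$ on each $A_N$, and to be $\ghyp$ elsewhere.
Its Laplace operator is denoted by $\widehat\Delta_\sigma$.
The metric $\widehat g_\sigma$ has the hyperbolic area form and satisfies
\begin{equation}\label{eq:basic}
\tfrac12\ghyp \leq \widehat g_\sigma \leq 2\ghyp,
\qquad
|\widehat\Delta_\sigma s-1| \leq \tfrac12,
\end{equation}
\begin{equation}\label{eq:basic2}
|\partial_\sigma\widehat g_\sigma| \leq C,
\qquad
|\widehat\Delta_\sigma f| \leq C\,(|df|+|\nabla df|) \quad\mbox{for } f\in C^2(D).
\end{equation}
In \eqref{eq:basic2} and \eqref{eq:decay} norms and derivatives refer to $\ghyp$.
For $N\in\NN$ the function
$$
f_N := \Re z^N+\sigma\chi(s-\log N)
$$
is the pull-back of $\Re\Phi_\sigma$.
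So it is harmonic for $\widehat g_\sigma$ outside the annuli $A_{N'}$ with $N'\neq N$.
The first two derivatives of $\Re z$ are $O((e^{-s}+e^{-2s})\exp(-e^{-s}))$, whence
\begin{equation}\label{eq:decay}
|df_N|+|\nabla df_N| \leq C\,e^{-|s-\log N|}.
\end{equation}

Given a smooth function $\lambda:D\to(0,2]$ we equip $\T\times D$ with the metrics
\begin{equation}\label{eq:metric}
g_t := \gamma_t+\lambda\cdot\widehat g_{\sigma(y)},
\qquad
\sigma(y) := c\sin y_1 .
\end{equation}
Then $g_t=g_0+th$ with $h=dy_m^2$.
We will choose $\NN$ and $\lambda$ in the next section.
In this section and the next, constants denoted by $C$ do not depend on $\NN$, $\lambda$, $t$, or on starting points.

\begin{lemma}\label{lem:derivatives}
With respect to $g_0$ the tensors $\nabla^jh$, $0\leq j\leq m$, are bounded.
\end{lemma}

\begin{proof}
Write $g=g_0$.
Let $\mathcal T_j$ be the space of covariant tensors which are built from $dy_j,\ldots,dy_m$ with smooth coefficients depending only on $y_j,\ldots,y_m$.
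Such tensors are bounded because $\T$ is compact.
Since $\partial_{y_j}$ is orthogonal to all other coordinate fields, the formula for the Christoffel symbols gives
$$
\nabla dy_j = \tfrac12\,g^{jj}\,\partial_{y_j}g-\tfrac12\left(d\log g_{jj}\otimes dy_j+dy_j\otimes d\log g_{jj}\right).
$$
The coefficient $g_{jj}$ depends at most on $y_{j+1}$.
For $j\geq2$ the tensor $\partial_{y_j}g$ is a function of $y_j$ times $dy_{j-1}^2$.
Hence $\nabla$ maps $\mathcal T_j$ to $\mathcal T_{j-1}$ for $j\geq2$.
As $h\in\mathcal T_m$, we get $\nabla^jh\in\mathcal T_{m-j}$ for $j\leq m-1$.

Finally, $\partial_{y_1}g=c\cos y_1\cdot\lambda\,\partial_\sigma\widehat g_\sigma$.
The factor $\lambda$ cancels in the $g$-norm of this tensor, so it is bounded by \eqref{eq:basic} and \eqref{eq:basic2}.
Thus $\nabla$ maps $\mathcal T_1$ to bounded tensors, and $\nabla^mh$ is bounded too.
\end{proof}

The area form of the second summand in \eqref{eq:metric} does not depend on $y$, and $D$ is two-dimensional.
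Therefore
$$
\lambda\,\Delta_{g_t} = \lambda\,\Delta_{\gamma_t}+\widehat\Delta_{\sigma(y)} .
$$
Let $(Y_u,Z_u)$, $u\geq0$, be the diffusion generated by this operator.
We realize it by a stochastic differential equation in which $Y$ and $Z$ are driven by independent Wiener processes.
Put $s_u:=s(Z_u)$ and $\sigma_u:=\sigma(Y_u)$.
By \eqref{eq:basic} the drift of $s_u$ lies in $[\frac12,\frac32]$ and its quadratic variation grows at rate at most $4$.
So the diffusion exists for all $u$, and $s_u\to\infty$ almost surely.
Brownian motion for $g_t$ is a time change of $(Y,Z)$, with lifetime
\begin{equation}\label{eq:lifetime}
\zeta = \int_0^\infty\lambda(Z_u)\,du .
\end{equation}

\begin{lemma}\label{lem:occupation}
For all $d>0$ and $a\in\R$ we have
$$
\PP\Big(\inf_u s_u\leq s_0-d\Big) \leq e^{-d/4}
\qquad\mbox{and}\qquad
\EE\int_0^\infty e^{-|s_u-a|/8}\,du \leq C .
$$
\end{lemma}

\begin{proof}
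For a function $F$ of $s$ we have $\widehat\Delta_\sigma F=|ds|^2F''+(\widehat\Delta_\sigma s)F'$, where $|ds|^2\leq2$ and $\widehat\Delta_\sigma s\geq\frac12$.
Hence $e^{-s_u/4}$ is a positive supermartingale, which gives the first inequality.
Next let $F'(s)=1/\cosh((s-a)/8)$.
Then $|F''|\leq F'/8$ and thus $\widehat\Delta_\sigma F\geq\frac14F'\geq\frac14e^{-|s-a|/8}$.
Since $F$ has oscillation $8\pi$, Dynkin's formula yields the second inequality.
\end{proof}

In particular, the expected time which $s_u$ spends in any interval of length one is at most $C$.

We call a subset $I\subset\NN$ with $L$ elements \emph{isolated} if $|\log N-\log N'|\geq L+1$ for all $N\in I$ and $N'\in\NN\setminus\{N\}$.
To such a set we associate the functions
\begin{equation}\label{eq:RW}
R(z) := \frac1L\sum_{N\in I}\Re z^N ,
\qquad
W(s) := \frac1L\sum_{N\in I}\chi(s-\log N).
\end{equation}
Note that $W=1$ below the annuli belonging to $I$ and $W=0$ above them.
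The next lemma will show that $R(Z_u)$ retains the value which $\sigma$ had while these annuli were crossed.

\begin{lemma}\label{lem:record}
If $I$ is isolated, then
$$
R(Z_u)+\sigma_uW(s_u) = R(Z_0)+\sigma_0W(s_0)+\int_0^uW(s_v)\,d\sigma_v+e_u ,
$$
where $\EE\sup_{u\geq0}|e_u|\leq C/\sqrt L$.
\end{lemma}

\begin{proof}
We apply It\^o's formula to $f=R+\sigma W=\frac1L\sum_{N\in I}f_N$.
This function is affine in $\sigma$, and $\sigma_u$ has zero covariation with $Z_u$.
Hence the identity holds with
$$
e_u = \mathcal M_u+\int_0^u(\widehat\Delta_{\sigma}f)(\sigma_v,Z_v)\,dv ,
$$
where $\mathcal M$ is a local martingale starting at $0$ with $d\langle\mathcal M\rangle_u\leq C|d_zf|^2du$.

Since $I$ is isolated, $\widehat\Delta_\sigma f_N$ vanishes where $|s-\log N|<L$.
By \eqref{eq:basic2} and \eqref{eq:decay},
$$
|\widehat\Delta_\sigma f| \leq \frac{C\,e^{-L/2}}{L}\sum_{N\in I}e^{-|s-\log N|/2}.
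$$
The sum of $e^{-|s-\log N|}$ over all powers of $8$ is bounded, so \eqref{eq:decay} also gives
$$
|d_zf|^2 \leq \frac{C}{L^2}\sum_{N\in I}e^{-|s-\log N|}.
$$
By Lemma~\ref{lem:occupation} we obtain $\EE\int_0^\infty|\widehat\Delta_\sigma f|\,dv\leq Ce^{-L/2}$ and $\EE\langle\mathcal M\rangle_\infty\leq C/L$.
Doob's inequality finishes the proof.
\end{proof}

\section{Construction of the counter-examples}\label{sec:construction}

Write $E$ as the intersection of a decreasing sequence of open subsets of $[0,1]$.
The characteristic function of an open set is an increasing limit of non-negative continuous functions, hence the sum of a series of such functions.
Enumerating the terms of all these series we obtain continuous functions $\phi_\nu:[0,1]\to[0,1]$, $\nu\geq1$, with
\begin{equation}\label{eq:divergence}
\sum_\nu\phi_\nu(t)=\infty \quad\Longleftrightarrow\quad t\in E .
\end{equation}
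We will arrange for the path to be delayed by roughly $\phi_\nu(t)$ in the $\nu$-th of a sequence of regions $\{a_\nu\leq s\leq a_{\nu+1}\}$.

Put $a_1:=1$ and suppose that $a_\nu$ has been defined.
While describing the $\nu$-th step we mostly drop the index $\nu$.
Lemma~\ref{lem:estimate}, applied to $\phi_\nu$ and $\eps=2^{-\nu}$, provides $r_1,\ldots,r_K$ and $\Theta$.
Let $L$ be a large integer and let $\ell$ be a much larger number, both to be fixed below.
We require $\ell_\nu\geq4^\nu$ and that the sequence $\ell_\nu$ increases.
Put
$$
b := a+3\eps\ell+1, \qquad a_{\nu+1} := b+2 .
$$
For $j=1,\ldots,K$ let
$$
I_j := \{8^{\,i_j+pL}\mid p=1,\ldots,L\},
\qquad
i_j := \left\lfloor\frac{a+\eps\ell+r_j\ell}{\log8}\right\rfloor .
$$
For large $\ell$ the annuli belonging to $I_j$ lie in
\begin{equation}\label{eq:location}
\{\,|s-(a+\eps\ell+r_j\ell)|\leq\ell^{2/3}\,\} \subset \{a<s<b-1\}.
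\end{equation}
The set $\NN$ is the union of the sets $I_j$ from all steps.
If $\ell$ is large, then $I_1,\ldots,I_K$ are isolated, no matter how the later steps are carried out.
Let $R_j$ and $W_j$ be the corresponding functions \eqref{eq:RW} and put
$$
\Lambda_\nu := \Theta(R_1/c,\ldots,R_K/c) : D\to[0,1].
$$

To define $\lambda$ we choose smooth functions $\mu,\psi:\R\to[0,1]$ such that
\begin{itemize}
\item
$\mu$ is non-increasing, $\mu=1$ on $(-\infty,0]$, and $\mu=1/\ell_\nu$ on $[a_\nu,b_\nu+1]$,
\item
$\psi$ is supported in $[-1,1]$, and $\psi=1$ on $[-\frac12,\frac12]$,
\end{itemize}
and we set
\begin{equation}\label{eq:lambda}
\lambda(z) := \mu(s)+\sum_\nu\psi(s-b_\nu)\,\Lambda_\nu(z).
\end{equation}
Then $0<\lambda\leq2$, and $\lambda=1/\ell_\nu$ for $a_\nu\leq s\leq b_\nu-1$.
Moreover,
$$
\int_0^\infty\mu\,ds \leq 1+3\sum_\nu\left(2^{-\nu}+\ell_\nu^{-1}\right) < \infty,
\qquad
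\int_0^\infty\sqrt\mu\,ds \geq 3\sum_\nu2^{-\nu}\sqrt{\ell_\nu} = \infty .
$$
Since $g_t\geq\frac12\mu\,ds^2$ and $s$ is proper on $\T\times D$, all $g_t$ are geodesically complete.

\begin{lemma}\label{lem:step}
In the $\nu$-th step one can fix $L$ and $\ell$ such that the following holds, regardless of the later steps and for all $t\in[0,1]$.
If $(Y,Z)$ starts at a point with $s_0=a+\eps\ell$, then with probability at least $1-3\eps$ we have
\begin{equation}\label{eq:good}
|\Lambda_\nu(Z_u)-\phi_\nu(t)| \leq 2\eps
\quad\mbox{at all times $u$ with } s_u\geq b-1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $\Theta$ changes by at most $\eps$ if each of its arguments changes by at most $3\eta/c$.
Let $e_{j,u}$ be the error term which Lemma~\ref{lem:record} associates to $I_j$.
We fix $L$ so large that, with probability at least $1-\eps$,
\begin{equation}\label{eq:errors}
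|e_{j,u}| \leq \eta \quad\mbox{for all $j$ and $u$.}
\end{equation}
Now we let $\ell\to\infty$.
All terms $o(1)$ below are uniform in $t$, in the starting point and in the later steps.

Consider the stopping time
$$
u_* := \min\left(\eps\ell,\ \inf\{u \mid |s_u-s_0-u|\geq\ell^{2/3}\}\right).
$$
For large $\ell$ we have $a<s_u<b-1$ up to time $u_*$.
In this region the drift of $s_u$ equals $1$ outside of $KL$ annuli.
The martingale part of $s_u$ has quadratic variation at most $4\ell$ at time $u_*$.
Hence Lemma~\ref{lem:occupation} gives
$$
\EE\,|s_{u_*}-s_0-u_*| \leq 2\sqrt\ell+CKL ,
$$
and therefore $\PP(u_*<\eps\ell)=o(1)$.

If $u_*=\eps\ell$, then by \eqref{eq:location} the point $Z_{u_*}$ lies above all annuli of this step by at least $(\eps-r_K)\ell-2\ell^{2/3}$.
By the first part of Lemma~\ref{lem:occupation} the probability of ever returning to them is $o(1)$.
So, with probability $1-o(1)$, we have $u_*=\eps\ell$ and $W_j(s_u)=0$ for all $j$ and all $u\geq u_*$.
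Since $W_j(s_0)=1$, Lemma~\ref{lem:record} then says that for $u\geq u_*$
\begin{equation}\label{eq:threeterms}
R_j(Z_u)-\sigma_{r_j\ell}
=
R_j(Z_0)+\int_0^{u_*}\left(W_j(s_v)-\mathbf 1_{\{v\leq r_j\ell\}}\right)d\sigma_v+e_{j,u}.
\end{equation}
The first term on the right has modulus at most $\exp(-\exp(r_j\ell-\ell^{2/3}))=o(1)$.
The integrand is bounded by $1$, and by \eqref{eq:location} it vanishes for $|v-r_j\ell|>2\ell^{2/3}$.
Up to time $u_*$ we have $\lambda(Z_v)=1/\ell$, so the drift of $\sigma_v$ and the rate of its quadratic variation are at most $C/\ell$.
Hence the integral in \eqref{eq:threeterms} has $L^2$-norm $O(\ell^{-1/6})$.
Together with \eqref{eq:errors} this shows that, with probability at least $1-\eps-o(1)$, we have $u_*=\eps\ell$ and
$$
|R_j(Z_u)-c\sin Y^1_{r_j\ell}| \leq 3\eta
\quad\mbox{for all $j$ and all $u\geq u_*$.}
$$

Up to time $u_*$ the equation for $Y$ is that of the diffusion generated by $\ell^{-1}\Delta_{\gamma_t}$.
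By pathwise uniqueness there is a Brownian motion $B$ for $\gamma_t$ with $Y_u=B_{u/\ell}$ for $u\leq u_*$.
Lemma~\ref{lem:estimate} and the choice of $\eta$ now yield $|\Lambda_\nu(Z_u)-\phi_\nu(t)|\leq2\eps$ for all $u\geq u_*$, with probability at least $1-2\eps-o(1)$.
As the level $b-1$ is not reached before $u_*$, any sufficiently large $\ell$ will do.
\end{proof}

We fix $L$ and $\ell$ accordingly in every step and compute the lifetime \eqref{eq:lifetime}.
Let $(Y,Z)$ start at an arbitrary point.
For all large $\nu$ it reaches the level $a_\nu+2^{-\nu}\ell_\nu$ before the level $b_\nu-1$.
By the strong Markov property and the Borel-Cantelli lemma, almost surely \eqref{eq:good} holds for all but finitely many $\nu$.
Put
$$
\tau_\nu := \int_0^\infty\psi(s_u-b_\nu)\,du .
$$
Lemma~\ref{lem:occupation} gives $\EE\tau_\nu\leq C$, so $\sum_\nu2^{-\nu}\tau_\nu<\infty$ almost surely.
Furthermore, $\int_0^\infty\mu(s_u)\,du<\infty$ almost surely.
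Indeed, the time spent in $\{s\leq0\}$ is finite because $s_u\to\infty$, and the remaining part of the integral has expectation at most $C\sum_{i\geq0}\mu(i)<\infty$.
Inserting \eqref{eq:lambda} into \eqref{eq:lifetime} we conclude that, almost surely,
\begin{equation}\label{eq:dichotomy}
\zeta<\infty \quad\Longleftrightarrow\quad \sum_\nu\phi_\nu(t)\,\tau_\nu<\infty .
\end{equation}

If $t\notin E$, then the series has finite expectation by \eqref{eq:divergence}.
Hence $\zeta<\infty$ almost surely.

Now let $t\in E$.
For the $\nu$ with $a_\nu>s_0$ let $\tau_\nu'$ be the time which $s_u$ needs to leave $(b_\nu-\frac12,b_\nu+\frac12)$ after its first visit to $b_\nu$.
Then $0<\tau_\nu'\leq\tau_\nu$.
These intervals meet no annulus $A_N$, so in them $s_u$ is the one-dimensional diffusion generated by $\partial_s^2+\partial_s$.
Consequently, the $\tau_\nu'$ are independent and identically distributed.
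With $\beta:=1-\EE e^{-\tau_\nu'}>0$, convexity of the exponential function and \eqref{eq:divergence} give
$$
\EE\exp\Big(-\sum_\nu\phi_\nu(t)\,\tau_\nu'\Big) \leq \prod_\nu\left(1-\beta\,\phi_\nu(t)\right) = 0 .
$$
Hence $\zeta=\infty$ almost surely.

Finally, we lift $g_0$ and $h$ to the universal covering of $\T\times D$, which is diffeomorphic to $\R^m\times\R^2=\R^n$.
Geodesic completeness and the bounds of Lemma~\ref{lem:derivatives} are inherited by the lifts.
Brownian motion on the covering is the lift of Brownian motion on the base and has the same lifetime, see \cite{El} and also \cite[Sec.~5]{HMW}.
This proves Theorem~\ref{thm:main}.

\section{Stability on surfaces}

On a surface, a trace-free symmetric tensor determines an orthonormal frame wherever it does not vanish.
A bound on its derivative therefore restricts the geometry near such points.
This leads to the following gradient estimate.

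\begin{lemma}\label{lem:gradient}
Let $\Omega$ be a relatively compact domain in a Riemannian surface.
Let $H$ be a smooth trace-free symmetric $2$-tensor with compact support in $\Omega$ such that $|H|\leq1$ and $|\nabla H|\leq1$.
Let $w$ and $G$ be smooth positive functions on $\Omega$ with $\Delta w=w$ and $\Delta G=G$ on $U:=\{H\neq0\}$.
Then, with a universal constant $C$,
$$
\int_\Omega|H|^2\,w\,\frac{|dG|^2}{G} \leq C\int_\Omega wG .
$$
\end{lemma}

\begin{proof}
The function $\rho:=|H|$ is $1$-Lipschitz.
We first prove a Harnack inequality at scale $\rho$.
Fix $x\in U$ and put $r:=\rho(x)\leq1$.
Curves of length at most $r/2$ starting at $x$ stay in the compact set $\{\rho\geq r/2\}$.
Let $e_1,e_2$ be an orthonormal frame of eigenvectors of $H$, which is well defined on the universal covering of the component of $U$ containing $x$.
Its connection form $\omega$ satisfies
$$
2|\omega| = |\nabla(H/\rho)| \leq |\nabla H|/\rho .
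$$
Hence $|[e_1,e_2]|=|\omega|\leq1/r$ on $\{\rho\geq r/2\}$.

For $|a|,|b|\leq r/10$ let $P(a,b)\in U$ be the point reached from $x$ by following $e_1$ for time $a$ and then $e_2$ for time $b$.
We have $\partial_bP=e_2$.
Writing $\partial_aP=\alpha e_1+\beta e_2$ we find that $(\alpha,\beta)=(1,0)$ for $b=0$ and
$$
(\partial_b\alpha)\,e_1+(\partial_b\beta)\,e_2 = \alpha\,[e_1,e_2].
$$
Gronwall's inequality gives $|\partial_aP-e_1|\leq e^{1/10}-1<\frac18$.
So $P$ is a local diffeomorphism, and the pulled-back metric lies between $\frac14$ and $4$ times the Euclidean one.
By lifting curves we see that the image of the square $\{|a|,|b|\leq r/20\}$ contains the closed ball of radius $r/50$ about $x$.
We apply Moser's Harnack inequality \cite[Thm.~8.20]{GT} to $w\circ P$ and $G\circ P$.
It follows that the oscillation of $\log(wG)$ on this ball is bounded by a universal constant.

Let $d_*$ be the distance of the conformally changed metric $\rho^{-2}g$ on a component of $U$.
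A curve starting at $x$ whose length in this metric is at most $1/100$ has $g$-length at most $\rho(x)/50$.
Hence there is a universal $A$ with
$$
|\log(wG)(x)-\log(wG)(x')| \leq A\,(1+d_*(x,x')).
$$
On each component of $U$ put $F(x):=\inf_{x'}\left(\log(wG)(x')+A\,d_*(x,x')\right)$.
Then
$$
\log(wG)-A \leq F \leq \log(wG)
\qquad\mbox{and}\qquad
|dF| \leq A/\rho \quad\mbox{a.e.}
$$
The function $\xi:=\rho\,e^{F/2}$, extended by zero, has compact support in $\Omega$ and satisfies $|d\xi|\leq(1+A/2)\sqrt{wG}$ on $U$.
In particular, it is Lipschitz.
On $U$ we have $\Delta\log G=1-|d\log G|^2$.
Multiplying by $\xi^2$, integrating by parts and absorbing the mixed term we get
$$
\int_\Omega\xi^2\,|d\log G|^2 \leq \int_\Omega\left(2\xi^2+4|d\xi|^2\right) \leq C\int_\Omega wG .
$$
Since $\rho^2wG\leq e^A\xi^2$, the lemma follows.
\end{proof}

We also use the weak Omori-Yau maximum principle of Pigola, Rigoli and Setti \cite{PRS}.
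They show that a manifold is stochastically complete if and only if every $C^2$-function $w$ which is bounded above admits a sequence $x_i$ with $w(x_i)\to\sup w$ and $\limsup_i\Delta w(x_i)\leq0$.
In the following proof we differentiate along a path of operators, a device going back to Dahlberg \cite{Da}.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The difference of the two Levi-Civita connections is bounded, so the hypothesis is symmetric in $g$ and $g'$.
Hence it suffices to assume that $g$ is stochastically incomplete and to prove the same for $g'$.
Let $w_*$ be a solution of $\Delta_gw_*=w_*$ on the surface $M$ with $0<w_*\leq1$.

Write $g'=g(e^S\cdot,\cdot)$ with a $g$-symmetric endomorphism field $S$.
Then $S$ and $\nabla S$ are bounded.
Removing the trace of $S$ multiplies $\Delta_{g'}$ by a function lying between two positive constants, because $M$ is two-dimensional.
This does not affect the weak Omori-Yau maximum principle.
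So we may assume that $S$ is trace-free.

Fix a smooth compactly supported function $f\geq0$ with $\int f=1$.
Fix a smooth function $\eta:M\to[0,1]$ which vanishes near the support of $f$ and equals $1$ outside a compact set.
By geodesic completeness there are smooth compactly supported functions $\chi_i:M\to[0,1]$ with $|d\chi_i|\leq1$ such that the interiors of the sets $\{\chi_i=1\}$ exhaust $M$.
For fixed $i$ consider
$$
g_t := g(e^{t\eta\chi_iS}\cdot,\cdot), \qquad t\in[0,1].
$$
All these metrics have the same area form.
The tensor $H_t:=\partial_tg_t$ is trace-free for $g_t$.
Its $g_t$-norm and that of its covariant derivative with respect to $g_t$ are bounded independently of $t$ and $i$.

Let $\Omega$ be a relatively compact domain with smooth boundary containing the supports of $f$ and $\chi_i$.
We solve the Dirichlet problems
$$
\Delta_{g_t}w_t=w_t,\quad w_t|_{\partial\Omega}=1,
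\qquad\mbox{and}\qquad
\Delta_{g_t}G_t=G_t-f,\quad G_t|_{\partial\Omega}=0 .
$$
Then $0<w_t<1$ and $G_t>0$ in $\Omega$.
Put $p(t):=\int fw_t\in(0,1)$.
The maximum principle gives $w_0\geq w_*$ and thus $p(0)\geq p_*:=\int fw_*>0$.

From now on we omit the index $t$.
Differentiating the weak form of the equation for $w$ with respect to $t$ and testing with $G$ we obtain
$$
p' = \int_\Omega H(\nabla w,\nabla G).
$$
The function $w\log w$ vanishes on $\partial\Omega$ and satisfies $(\Delta-1)(w\log w)=w+|dw|^2/w$.
Green's formula and Jensen's inequality therefore give
$$
\int_\Omega G\left(w+\frac{|dw|^2}{w}\right) = -\int fw\log w \leq p\log\frac1p .
$$
Since $H$ vanishes on the support of $f$, Lemma~\ref{lem:gradient} applies to a fixed multiple of $H$.
Hence
$$
|p'|
\leq
\left(\int_\Omega|H|^2\,w\,\frac{|dG|^2}{G}\right)^{1/2}\left(\int_\Omega G\,\frac{|dw|^2}{w}\right)^{1/2}
\leq
C\,p\log\frac1p ,
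$$
with $C$ independent of $t$, $i$ and $\Omega$.
Integration yields $\log(1/p(1))\leq e^C\log(1/p_*)$.
So $p(1)$ has a positive lower bound which does not depend on $i$.

Now let $i\to\infty$.
By elliptic estimates a subsequence of the functions $w_1$ converges locally to a solution $0\leq w\leq1$ of $\Delta_{g''}w=w$ on $M$, where $g'':=g(e^{\eta S}\cdot,\cdot)$.
We have $\int fw>0$ and hence $\sup w>0$.
To pass from $g''$ to $g'$ we argue as B\"ar and Bessa do for compact modifications \cite[Secs.~2 and 3]{BB}.
The equation prevents $w$ from attaining its supremum.
So every sequence with $w(x_i)\to\sup w$ eventually lies in the region where $g''=g'$, and $\Delta_{g'}w(x_i)\to\sup w>0$.
Thus the weak Omori-Yau maximum principle fails for $g'$.
\end{proof}

\section{Concluding remarks}

\begin{rem}
No sets other than $G_\delta$-sets can occur in Theorem~\ref{thm:main}.
Indeed, let $g_t$ be any smooth family of geodesically complete metrics on a non-compact manifold.
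Take an exhaustion by smoothly bounded relatively compact domains $\Omega_i$ and let $w_{t,i}$ solve $\Delta_{g_t}w=w$ in $\Omega_i$ with boundary value $1$.
As $i\to\infty$ these functions decrease to the largest global solution with values in $[0,1]$.
Hence, for a fixed point $x$, the metric $g_t$ is stochastically complete if and only if $\inf_iw_{t,i}(x)=0$.
Each $w_{t,i}(x)$ is continuous in $t$, so this condition defines a $G_\delta$-set.
\end{rem}

\begin{rem}
The bound on the derivative cannot be dropped from Theorem~\ref{thm:surface}, not even for Cartan-Hadamard surfaces.
In fact, for every $G_\delta$-set $E\subset[0,1]$ there is a smooth family of uniformly equivalent geodesically complete metrics on $\R^2$, all with curvature at most $-1$, which are stochastically complete exactly for $t\in E$.

To see this we omit the torus and use the metrics $\lambda\,\widehat g_{ct}$ on $D$.
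We take $c$ so small that the curvature of $q_\sigma$ is at most $-\frac12$ for $|\sigma|\leq c$.
Lemmas~\ref{lem:occupation} and \ref{lem:record} remain valid, with the constant process $\sigma_u=ct$.
Let $Z$ start at a fixed point and let $\phi_\nu$ be as in \eqref{eq:divergence}.
Choose $\eta_\nu>0$ and smooth functions $\Theta_\nu:\R\to[0,1]$ such that $|\Theta_\nu(x)-\phi_\nu(t)|\leq2^{-\nu}$ whenever $|x-ct|\leq\eta_\nu$.
In the $\nu$-th step we use a single isolated set, with associated functions $R_\nu$ and $W_\nu$, and we put $\Lambda_\nu:=\Theta_\nu(R_\nu)$.
Take this set large enough and far enough out.
Then Lemma~\ref{lem:record} shows that, with probability at least $1-2^{-\nu}$, we have $|\Lambda_\nu(Z_u)-\phi_\nu(t)|\leq2^{-\nu}$ whenever $W_\nu(s_u)=0$.

We define $\lambda$ by \eqref{eq:lambda}, but now with
$$
\mu(s) = \frac{1}{1+\delta^2s^2},
\qquad
\psi(s) = \frac{1}{\cosh(\delta s)}
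$$
for a small $\delta\in(0,\frac12)$.
By \eqref{eq:decay} the first two hyperbolic derivatives of $\Lambda_\nu$ are $O(e^{-|s|})$, with a constant depending on $\nu$.
Hence we can choose $b_\nu\geq b_{\nu-1}+2$ so large that
\begin{itemize}
\item
$\psi(s-b_\nu)\,(|d\Lambda_\nu|+|\nabla d\Lambda_\nu|)\leq2^{-\nu}\delta\,\mu(s)$ everywhere,
\item
$\psi(s-b_\nu)\leq2^{-\nu}\mu(s)$ wherever $W_\nu(s)\neq0$,
\item
the $C^\nu$-norm of $\psi(s-b_\nu)\Lambda_\nu$ on $\{|s|\leq\nu\}$ is at most $2^{-\nu}$.
\end{itemize}
The annuli of the next step are placed above the level $b_\nu+1$.
Then $\lambda$ is smooth and bounded, and $|d\lambda|+|\nabla d\lambda|\leq C\delta\lambda$.
The curvature of $\lambda\,\widehat g_{ct}$ is at most $\lambda^{-1}(-\frac12-\frac12\widehat\Delta_{ct}\log\lambda)$, which is at most $-1/(4\lambda)$ if $\delta$ is small.
Since $\mu$ is integrable and $\sqrt\mu$ is not integrable at either end, the metrics are geodesically complete and \eqref{eq:dichotomy} follows as before.
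We still have $\sup_\nu\EE\tau_\nu<\infty$, and $\tau_\nu\geq\psi(\frac12)\tau_\nu'$.
So the metric is stochastically complete exactly for $t\in E$.
It remains to rescale by a constant and to pass to the universal covering.
\end{rem}

\begin{rem}
In Theorem~\ref{thm:main} each additional derivative costs one dimension.
Theorem~\ref{thm:surface} shows that this cost cannot be avoided at the first step.
We do not know whether $C^{n-1}$-equivalence preserves stochastic completeness in dimension $n\geq3$, nor whether this holds for $C^k$-equivalence with some larger $k$ depending on $n$.
\end{rem}

\end{document}
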